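\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Small sets which are not tube null]{Small sets which are not tube null, for lines and for convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct sets in $\R^d$ which are not tube null and have positive and finite $\HH^h$-measure, for every gauge with $h(2t)\le 2^dh(t)$ and $\liminf_{t\downarrow0}t^{1-d}|\log t|\,h(t)=0$. This lowers from $3$ to $1$ the power of the logarithm in a theorem of Shmerkin and Suomala. We also find a purely unrectifiable set of Hausdorff and box dimension $d-1$ which is not null for tubes around curves of bounded total curvature. For convex curves in the plane, this replaces their threshold $5/3$ by the optimal value $1$ and disproves their conjecture. Finally, we show that the critical gauge for convex curves lies between $t/|\log t|$ and $t/|\log t|^{120}$.
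\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Non-tube null sets and gauge functions}

Let $d\ge2$. The open $w$-neighbourhood $T=T(\gamma,w)$ of a line $\gamma\subset\R^d$ is called a \emph{tube} of width $w(T)=w$. A set is \emph{tube null} if it has countable covers by tubes $T_j$ with $\sum_jw(T_j)^{d-1}$ arbitrarily small. Carbery, Soria and Vargas showed that tube null subsets of the unit ball are sets of divergence in the localisation problem for spherical Fourier means, and that all sets of $\sigma$-finite $\HH^{d-1}$-measure are tube null \cite[Theorem 4 and Proposition 7]{CSV}. Shmerkin and Suomala \cite{SS} then found sets of dimension $d-1$ which are not tube null, and asked for which gauge functions such sets exist.

A gauge is a continuous non-decreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$, and $\HH^h$ is the associated Hausdorff measure. We call $h$ \emph{admissible} if $h(2t)\le2^dh(t)$, and we write
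\[
\psi(n)=2^{(d-1)n}h(2^{-n}).
\]
The model gauges are $h_q(t)=t^{d-1}|\log t|^{-q}$, for small $t$. According to \cite[Theorem 1.2]{SS}, if $h$ is admissible and
\begin{equation}\label{eq:SS}
\sum_{n\ge1}\sqrt{n\psi(n)}<\infty,
\end{equation}
then there is a compact set $A\subset\R^d$ such that:
\begin{enumerate}[(A1)]
\item for every $n\ge0$, $O(1/h(2^{-n}))$ balls of radius $2^{-n}$ suffice to cover $A$;
\item $0<\HH^h(A)<\infty$;
\item no Borel subset of $A$ of positive $\HH^h$-measure is tube null.
\end{enumerate}
(Condition \eqref{eq:SS} is written there as an integral.) For $h_q$ it means $q>3$. Later work includes further random examples \cite{SS2}, tube occupancy estimates with smaller exponents \cite{Chen,Orponen}, and new classes of tube null sets \cite{PSSW}. To our knowledge \eqref{eq:SS} has not been weakened. Our first result covers all $q>1$, and requires smallness of $h$ only along a sequence of scales.

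\begin{theorem}\label{thm:hausdorff}
Let $h$ be an admissible gauge with
\begin{equation}\label{eq:liminf}
\liminf_{t\downarrow0}\,t^{1-d}|\log t|\,h(t)=0.
\end{equation}
Then there is a compact set $A\subset\R^d$ with $0<\HH^h(A)<\infty$ and $\HH^h(A\cap T)=O(w(T)^{d-1})$ for all tubes $T$. In particular, $A$ satisfies {\rm(A2)} and {\rm(A3)}.
\end{theorem}

When the covering property (A1) is also required, we obtain a weaker sufficient condition than \eqref{eq:SS}, together with a necessary one.

\begin{theorem}\label{thm:covering}
Let $h$ be an admissible gauge.
\begin{enumerate}[\rm(a)]
\item A compact set satisfying {\rm(A1)--(A3)} exists if
\begin{equation}\label{eq:SZ}
\sum_{j\ge0}\Big(2^j\sum_{2^{j-1}<n\le2^j}\psi(n)\Big)^{1/2}<\infty.
\end{equation}
\item If such a set exists, then $\sum_n\psi(n)<\infty$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:SZ} follows from \eqref{eq:SS}, and for $h_q$ it means $q>2$. It has the form of the Salem--Zygmund condition for random Fourier series \cite{SZ}. Part (b), applied to $h(t)=t^{d-1}/(|\log t|\log|\log t|)$, shows that (A1) cannot be added to Theorem \ref{thm:hausdorff}.

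\subsection{Tubes around curves}

If $\mathcal F$ is a family of curves, we define \emph{$\mathcal F$-tubes} and \emph{$\mathcal F$-tube null} sets as above, with members of $\mathcal F$ in place of lines. Let $\mathcal C$ consist of the graphs of convex functions on $[0,1]$. By \cite[Theorem 1.4]{SS}, there are planar sets of every dimension in $(5/3,2)$ which are not $\mathcal C$-tube null. It is suggested there that the method might reach $3/2$, and it is conjectured that for some $\delta>0$ all sets of dimension $1+\delta$ are $\mathcal C$-tube null. We show that the conjecture is false, for much larger families than $\mathcal C$.

A \emph{curve} is a Lipschitz map $\gamma$ from an interval to $\R^d$ with $|\gamma'|=1$ almost everywhere. Its \emph{turning} on a subinterval is the diameter of the essential range of $\gamma'$ there. For $p,L\ge1$, let $\Gamma(p,L)$ be the family of curves such that, for every $0<\alpha\le1$, the parameter interval can be cut into at most $L\alpha^{-p}$ intervals with turning at most $\alpha$ on each. Curves of total curvature at most $R$, and in particular lines, belong to $\Gamma(1,R+1)$. Curves of bounded length and bounded $C^{1,1/p}$ norm belong to some $\Gamma(p,L)$.

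In the plane, let $\mathcal K$ be the family of boundaries of bounded convex sets. Every member of $\mathcal C$ is contained in a member of $\mathcal K$, and every member of $\mathcal K$ is contained in a curve from $\Gamma(1,8)$.

\begin{theorem}\label{thm:curves}
There is a purely unrectifiable compact set in $\R^d$, of Hausdorff and box dimension $d-1$, which is not $\Gamma(p,L)$-tube null for any $p,L\ge1$.

Furthermore, let $h$ be an admissible gauge such that $2^{n^{2/3}}\psi(n)$ is eventually non-increasing, for instance $h(t)=t^\beta$ with $d-1<\beta\le d$. Then there is a compact set $A$ satisfying {\rm(A1)} and {\rm(A2)} such that, for all $p,L\ge1$ and all $\Gamma(p,L)$-tubes $T$,
\[
\HH^h(A\cap T)=O_{p,L}\big(w(T)^{d-1}\big).
\]
\end{theorem}

The dimension $d-1$ is optimal, since sets of smaller dimension are null already for straight tubes. Some restriction on the turning is needed: by a theorem of Alberti, Cs\"ornyei and Preiss \cite[Theorem 2]{ACP}, every planar set of area zero is null for tubes around $1$-Lipschitz graphs over the coordinate axes.

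In the plane we can go further. As for lines, a power of the logarithm suffices. For convex curves we also prove that a power of the logarithm is necessary.

\begin{theorem}\label{thm:convex}
Let $d=2$, so that $h_q(t)=t|\log t|^{-q}$.
\begin{enumerate}[\rm(a)]
\item For all $p,L\ge1$ there is a compact set $A$ with $\HH^{h_{120p}}(A)=0$ which is not $\Gamma(p,L)$-tube null. In particular, there is a compact set of zero $\HH^{h_{120}}$-measure which is neither $\mathcal K$-tube null nor $\mathcal C$-tube null.
\item Every set of zero $\HH^{h_1}$-measure is $\mathcal K$-tube null.
\end{enumerate}
\end{theorem}

We have not tried to optimise the number $120$. We do not determine the exact family of gauges, either for lines or for convex curves; the remaining gaps are listed in Section \ref{sec:remarks}.

\subsection{Methods and earlier ideas}

Theorems \ref{thm:hausdorff}, \ref{thm:covering}(a) and \ref{thm:curves} use the random construction of \cite{SS}, with small gaps inserted between the cubes. The strategy of combining a large deviation bound for line integrals with a net of lines also comes from \cite{SS}, where it is adapted from Peres and Rams \cite{PR}. At a single scale, random selection was used by Carbery \cite{Carbery}.

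There are two new points. First, we treat many scales at once, so that the union bound is paid for once per block of scales. Second, we do not build a net in the space of curves, which is the source of the exponent $5/3$. A curve matters only where it is close to the random set, and there it can be approximated by few segments. An estimate for segments therefore controls all curves.

The proof of Theorem \ref{thm:convex}(a) is deterministic. Its building block is a version of Besicovitch's Venetian blind, a graph whose slope drifts from one scale to the next. A related use of accumulating shears, for strips containing at most two points, appears in \cite{BG}. Part (b) rests on the Erd\H os--Szekeres theorem.

\section{Notation and construction}\label{sec:construction}

We write $X=O(Y)$ if $|X|\le CY$, and $X=\Theta(Y)$ if $X=O(Y)$ and $Y=O(X)$. Unless stated otherwise, $C$ may depend on $d,h,p,L$, but not on the scale or on the curve. Lebesgue measure is denoted by $|\cdot|$, and the fractional part by $\{\cdot\}$.

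\subsection{From curves to tubes}

Let $\Gamma^*=\Gamma^*(p,L)$ consist of the curves in $\Gamma(p,L+2)$ which are defined on $\R$ and have turning at most $1/2$ on $\R$. This family is translation invariant, and its members satisfy
\begin{equation}\label{eq:bilip}
|\gamma(t)-\gamma(t')|\ge|t-t'|/2.
\end{equation}
Any curve in $\Gamma(p,L)$ can be cut into at most $2^pL$ arcs of turning at most $1/2$. Each arc can be prolonged by half-lines, with direction in the essential range of its tangent, to a member of $\Gamma^*$. Hence it suffices to prove tube estimates for $\Gamma^*$.

\begin{lemma}\label{lem:fubini}
Let $\gamma:\R\to\R^d$ be a curve and $F\ge0$ a Borel function with $\int F(\gamma(t)+v)\,dt\le M$ for all $v\in\R^d$. Then $\int_{T(\gamma,w)}F=O(Mw^{d-1})$ for all $w>0$.
\end{lemma}

\begin{proof}
If $x\in T(\gamma,w)$, then $|x-\gamma(t)|<2w$ on an interval of length $2w$. By Fubini's theorem,
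\[
2w\int_{T(\gamma,w)}F\le\int_{|v|<2w}\int F(\gamma(t)+v)\,dt\,dv=O(Mw^d).\qedhere
\]
\end{proof}

\subsection{The random set}

Put $\ell_n=2^{-n-1}(n+2)/(n+1)$, so that $\ell_0=1$ and $2^{-n-1}<\ell_n\le2^{-n}$. The only cube of generation $0$ is $[0,1]^d$. The \emph{children} of a cube of generation $n-1$ are the $2^d$ closed cubes of side $\ell_n$ in its corners. Distinct cubes of generation $n\ge1$ are at distance at least
\[
g_n=\ell_{n-1}-2\ell_n=\frac{2^{-n}}{n(n+1)}
\]
in the maximum norm. Set $g_0=1$. For $Q$ of generation $n$ let
\[
\chi_Q(x)=\max\big(0,\,1-2\dist_\infty(x,Q)/g_n\big).
\]
The sets $\{\chi_Q>0\}$ are disjoint within each generation, and $\chi_{Q'}\le\chi_Q$ if $Q'$ is a child of $Q$. Hence
\begin{equation}\label{eq:children}
\sum_{Q'\text{ child of }Q}\chi_{Q'}\le\chi_Q.
\end{equation}

Fix a sequence $a_n\in\{1,2^d\}$, $n\ge1$, and put
\[
P_n=a_1\cdots a_n,\qquad\phi_n=2^{(d-1)n}/P_n\in[2^{-n},2^{(d-1)n}].
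\]
Let $\cS_0$ consist of the unit cube. If $a_n=2^d$, let $\cS_n$ consist of all children of the cubes in $\cS_{n-1}$. If $a_n=1$, form $\cS_n$ by choosing one child of each cube in $\cS_{n-1}$, uniformly and independently of all other choices. Let $A_n=\bigcup\cS_n$ and $A=\bigcap_nA_n$. Let $\mu$ be the probability measure on $A$ which gives mass $1/P_n$ to every cube in $\cS_n$. In place of the density of $\mu$ at step $n$ we use
\[
F_n=2^n\phi_n\sum_{Q\in\cS_n}\chi_Q.
\]
The sets $\{F_n>0\}$ decrease and lie in $[-1,2]^d$. By \eqref{eq:children}, $F_n\le F_{n-1}$ if $a_n=2^d$, and $\EE(F_n\mid\cS_{n-1})\le F_{n-1}$ if $a_n=1$. Also
\begin{equation}\label{eq:lip}
\sup F_n=2^n\phi_n,\qquad\Lip(F_n)\le2(n+1)^24^n\phi_n.
\end{equation}
For a curve $\gamma$ we write $Y_n(\gamma)=\int F_n(\gamma(t))\,dt$.

\begin{lemma}\label{lem:count}
Let $\gamma:\R\to\R^d$ be a curve, let $M\ge1$, and suppose that $Y_n(\gamma+v)\le M$ for all $v$. Then only $O(M/\phi_n)$ cubes of $\cS_n$ are within distance $2\sqrt d\,2^{-n}$ of $\gamma$. If the hypothesis holds for every $n$, then $\mu(T(\gamma,w))=O(Mw^{d-1})$ for all $w>0$.
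\end{lemma}

\begin{proof}
Each such cube $Q$ lies in $T(\gamma,4\sqrt d\,2^{-n})$ and has $\int_QF_n=\Theta(2^{-(d-1)n}\phi_n)$. The first claim thus follows from Lemma \ref{lem:fubini}. Since $\mu(Q)=2^{-(d-1)n}\phi_n$, the second follows for $2^{-n-1}<w\le2^{-n}$. It is trivial for $w>1$.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $h$ be admissible. Suppose that $\inf_nP_nh(2^{-n})>0$ and $\liminf_nP_nh(2^{-n})<\infty$. Then $\HH^h(A\cap E)=\Theta(\mu(E))$ for all Borel sets $E$.
\end{lemma}

\begin{proof}
A set of diameter $r\in(2^{-n-1},2^{-n}]$ meets $O(1)$ cubes of $\cS_n$, so its $\mu$-measure is $O(h(r))$. This gives $\mu(E)=O(\HH^h(A\cap E))$. Conversely, if $Q\in\cS_m$ and $n\ge m$, then $A\cap Q$ is covered by $P_n\mu(Q)$ cubes of $\cS_n$. Letting $n\to\infty$ along a suitable subsequence, we get $\HH^h(A\cap Q)=O(\mu(Q))$. This extends to relatively open subsets of $A$, which are disjoint unions of such pieces, and then to Borel sets by the outer regularity of $\mu$.
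\end{proof}

Given an admissible $h$ and an integer $k\ge1$, we say that $(a_n)$ is \emph{$k$-adapted to $h$} if it is defined by the following rule. For $j\ge0$, the terms $a_{jk+1},\dots,a_{jk+k}$ all equal $2^d$ if $P_{jk}h(2^{-jk})<1$, and all equal $1$ otherwise. A step with $a_n=2^d$ multiplies $P_nh(2^{-n})$ by a factor in $[1,2^d]$, and a step with $a_n=1$ multiplies it by a factor in $[2^{-d},1]$. Hence, with constants depending also on $k$,
\begin{equation}\label{eq:adapted}
P_nh(2^{-n})=\Theta(1),\qquad\phi_n=\Theta(\psi(n)).
\end{equation}
For such sequences every realisation of $A$ satisfies (A1) and (A2).

\section{Proof of the key estimate}

The following statement is the only place where randomness is used. It holds for an arbitrary sequence $(a_n)$.

\begin{theorem}\label{thm:key}
There is $C=C(d)$ such that, with positive probability,
\begin{equation}\label{eq:key}
\sqrt{Y_n(\sigma)}\le\sqrt{Y_m(\sigma)}+C\Big(n\sum_{m<k\le n}\phi_k\Big)^{1/2}
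\end{equation}
for all $0\le m<n$ and all lines and line segments $\sigma$.
\end{theorem}

We first treat a single segment. The computation is the usual iteration of Laplace transforms for a branching process.

\begin{lemma}\label{lem:deviation}
Fix a segment $\sigma$, integers $0\le m<n$, and $u>0$. Write $Y_k=Y_k(\sigma)$, $b_k=2\sqrt d\,\phi_k$ and $V=\sum_{m<k\le n}b_k$. Then
\[
\PP\big(\sqrt{Y_n}>\sqrt{Y_m}+\sqrt{uV}\big)\le e^{-u}.
\]
\end{lemma}

\begin{proof}
We claim that for $0<s<1/b_k$,
\begin{equation}\label{eq:onestep}
\EE\big(e^{sY_k}\mid\cS_{k-1}\big)\le\exp\Big(\frac{s}{1-sb_k}\,Y_{k-1}\Big).
\end{equation}
If $a_k=2^d$, this holds because $Y_k\le Y_{k-1}$. Let $a_k=1$ and condition on $\cS_{k-1}$. Then $Y_k=\sum_{Q\in\cS_{k-1}}X_Q$, where $X_Q=2^k\phi_k\int_\sigma\chi_{Q'}$ and $Q'$ is the chosen child of $Q$. The $X_Q$ are independent, take values in $[0,b_k]$, and satisfy $\sum_Q\EE X_Q\le Y_{k-1}$. For $0\le x\le b_k$, convexity and the inequality $e^t\le1/(1-t)$ for $t<1$ give
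\[
e^{sx}\le1+x\,\frac{e^{sb_k}-1}{b_k}\le1+\frac{sx}{1-sb_k}.
\]
Taking expectations and multiplying over $Q$ proves \eqref{eq:onestep}.

The substitution $s\mapsto s/(1-sb_k)$ subtracts $b_k$ from $1/s$. Iterating \eqref{eq:onestep}, we get
\[
\EE\big(e^{sY_n}\mid\cS_m\big)\le\exp\Big(\frac{sY_m}{1-sV}\Big),\qquad0<s<1/V.
\]
Condition on $\cS_m$ and put $y=Y_m$. If $y=0$, then $Y_n=0$. Otherwise let $z=(\sqrt y+\sqrt{uV})^2$ and $s=(1-\sqrt{y/z})/V$. By Markov's inequality, the probability that $Y_n>z$ is at most
\[
\exp\big(s\sqrt{yz}-sz\big)=\exp\big(-(\sqrt z-\sqrt y)^2/V\big)=e^{-u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
It suffices to consider segments in $[-1,2]^d$. For $n\ge1$, let $\mathcal N_n$ consist of those with endpoints in $2^{-(d+3)n}\Z^d$, so that $\#\mathcal N_n\le2^{O(n)}$. Apply Lemma \ref{lem:deviation} with $u=C_1n$ to all $n\ge1$, $m<n$ and $\sigma\in\mathcal N_n$. If $C_1=C_1(d)$ is large, the exceptional probabilities add up to less than $1$. So with positive probability \eqref{eq:key} holds for all these triples.

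Given any segment $\sigma\subset[-1,2]^d$, move its endpoints by $O(2^{-(d+3)n})$ to obtain $\sigma'\in\mathcal N_n$. By \eqref{eq:lip}, for $k\le n$ both $\sup F_k$ and $\Lip(F_k)$ are $O(2^{(d+2)n})$. Hence $Y_k(\sigma)-Y_k(\sigma')=O(2^{-n})=O(\phi_n)$. This error is absorbed by increasing $C$ in \eqref{eq:key}.
\end{proof}

In the next two sections, once $(a_n)$ has been specified, we fix a realisation for which \eqref{eq:key} holds.

\section{Proofs of Theorems \ref{thm:hausdorff} and \ref{thm:covering}}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
Normalise $h(1)=1$. By \eqref{eq:liminf} there are integers $0=n_0<n_1<n_2<\cdots$ with $n_j\psi(n_j)\le4^{-j}$ for $j\ge1$. Let $e_j$ be the least integer with $2^{de_j}h(2^{-n_j})\ge1$. Then $e_0=0$, and $0\le e_j-e_{j-1}\le n_j-n_{j-1}$ because $h$ is admissible. Put $m_j=n_{j-1}+e_j-e_{j-1}$ and
\[
a_n=2^d\quad(n_{j-1}<n\le m_j),\qquad a_n=1\quad(m_j<n\le n_j).
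\]
We have $1\le P_{n_j}h(2^{-n_j})<2^d$. The sequence $P_nh(2^{-n})$ is non-decreasing on $[n_{j-1},m_j]$ and non-increasing on $[m_j,n_j]$, so it is always at least $1$. Thus Lemma \ref{lem:measure} applies.

Let $\sigma$ be a line. On $[n_{j-1},m_j]$ the sequence $Y_n(\sigma)$ does not increase. On $[m_j,n_j]$ the sequence $\phi_n$ is multiplied by $2^{d-1}$ at each step, so
\[
\sum_{m_j<k\le n_j}\phi_k\le2\phi_{n_j}\le2\psi(n_j).
\]
Applying \eqref{eq:key} with $m=m_j$, we obtain
\[
\sqrt{Y_n(\sigma)}\le\sqrt{Y_{n_{j-1}}(\sigma)}+O(2^{-j}),\qquad n_{j-1}<n\le n_j.
\]
Since $Y_0(\sigma)=O(1)$, it follows that $Y_n(\sigma)=O(1)$ uniformly in $n$ and $\sigma$. Lemmas \ref{lem:count} and \ref{lem:measure} give the tube estimate. Finally, if tubes $T_i$ cover $B\subset A$, then $\HH^h(B)=O(\sum_iw(T_i)^{d-1})$, which proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covering}]
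(a) Let $(a_n)$ be $1$-adapted to $h$. For $2^{j-1}<n\le2^j$, apply \eqref{eq:key} with $m=\lfloor2^{j-1}\rfloor$. By \eqref{eq:adapted} and \eqref{eq:SZ}, the resulting increments are summable in $j$. Hence $Y_n(\sigma)=O(1)$ for all $n$ and all lines $\sigma$, and we conclude as before.

(b) Suppose that $A$ satisfies (A1)--(A3), and let $\nu=\HH^h|_A$. Fix an integer $K\ge1$. We select tubes $T_1,T_2,\dots$ as follows. If $U$ is the union of those already selected, call $T$ a candidate if $\nu(T\setminus U)>Kw(T)^{d-1}$. Select a candidate for which $\nu(T\setminus U)$ is at least half of its supremum over all candidates, and stop if there is none. Let $U_K$ be the union of all selected tubes. Then $\sum_iw(T_i)^{d-1}\le\nu(A)/K$. Moreover,
\begin{equation}\label{eq:greedy}
\nu(T\setminus U_K)\le Kw(T)^{d-1}\quad\text{for every tube }T.
\end{equation}
Indeed, a tube violating \eqref{eq:greedy} would be a candidate at every step. The process would then never stop, and each step would add mass at least $\nu(T\setminus U_K)/2>0$, which is impossible.

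The set $A\cap\bigcap_KU_K$ is tube null. By (A2) and (A3), the measure $\lambda=\nu|_{A\setminus U_K}$ is therefore non-zero for some $K$. A tube of width $w$ around a uniformly random line through $x$ contains $y$ with probability $\Theta(\min(1,w/|x-y|)^{d-1})$. Averaging \eqref{eq:greedy} over these tubes and letting $w\to0$, we get $\int|x-y|^{1-d}\,d\lambda(y)=O(K)$ for all $x$. Hence
\[
\sum_n2^{(d-1)n}(\lambda\times\lambda)\{|x-y|\le2^{1-n}\}<\infty.
\]
By (A1) and the Cauchy--Schwarz inequality, the $n$th term is at least a constant times $\lambda(A)^2\psi(n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:curves}}

Let $h$ be as in the second part of the theorem, and let $(a_n)$ be $k_0$-adapted to $h$, where $k_0=k_0(d)$ will be chosen at the end of the section. By \eqref{eq:adapted},
\begin{equation}\label{eq:decay}
\phi_n=O\big(2^{m^{2/3}-n^{2/3}}\phi_m\big),\qquad0\le m\le n.
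\end{equation}
The realisation satisfying \eqref{eq:key} has been fixed independently of $p$ and $L$.

\begin{prop}\label{prop:curves}
For all $p,L\ge1$ we have $\sup_n\sup_{\gamma\in\Gamma^*}Y_n(\gamma)<\infty$.
\end{prop}

\begin{proof}
Let $M_n$ be the maximum of $1$ and $\sup_{k\le n}\sup_{\gamma\in\Gamma^*}Y_k(\gamma)$. It is finite by \eqref{eq:bilip}. It suffices to show that
\begin{equation}\label{eq:recursion}
M_{n+1}\le(1+O(n^{-2}))M_n,\qquad n\ge2.
\end{equation}
Fix $n\ge2$ and $\gamma\in\Gamma^*$. For $k\le n$ put
\[
U_k=\{t:\dist(\gamma(t),A_k)\le2\sqrt d\,2^{-k}\}.
\]
By Lemma \ref{lem:count} and \eqref{eq:bilip}, $U_k$ is covered by $O(M_n/\phi_k)$ dyadic intervals of length $2^{-k}$. We use this at two scales: at $k=m:=n-\lceil\sqrt n\,\rceil$ to count segments, and at $k=n$ to bound the error.

Let $\alpha=n^{-4}2^{m-n}$. Take the dyadic intervals covering $U_m$, and cut them further so that the turning of $\gamma$ on each piece is at most $\alpha$. This gives disjoint intervals $I_1,\dots,I_J$ of length at most $2^{-m}$, with
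\[
J=O(M_n/\phi_m+\alpha^{-p}).
\]
Outside these intervals $F_n\circ\gamma$ and $F_{n+1}\circ\gamma$ vanish. Now $n^{2/3}-m^{2/3}\ge\frac23n^{1/6}$ and $\alpha^{-p}\le n^{4p}2^{p(\sqrt n+1)}$. Therefore \eqref{eq:decay} gives
\begin{equation}\label{eq:fewsegments}
Jn\phi_n=O\Big(nM_n2^{-\frac23n^{1/6}}+n^{4p+1}2^{p\sqrt n-n^{2/3}}\Big)=O(n^{-4}M_n).
\end{equation}

On $I_i$ choose a unit speed segment $\sigma_i:I_i\to\R^d$ which agrees with $\gamma$ at one point and whose direction lies in the essential range of $\gamma'|_{I_i}$. Then
\[
|\gamma-\sigma_i|\le\alpha2^{-m}=n^{-4}2^{-n}\quad\text{on }I_i.
\]
Let $k\in\{n,n+1\}$. If $t\in I_i\setminus U_n$, then both $F_k(\gamma(t))$ and $F_k(\sigma_i(t))$ vanish. Using \eqref{eq:lip}, $\phi_{n+1}=O(\phi_n)$ and $|U_n|=O(2^{-n}M_n/\phi_n)$, we find that
\begin{equation}\label{eq:approx}
\Big|Y_k(\gamma)-\sum_iY_k(\sigma_i)\Big|\le\Lip(F_k)\,n^{-4}2^{-n}|U_n|=O(n^{-2}M_n).
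\end{equation}

Finally, apply \eqref{eq:key} to each $\sigma_i$, from step $n$ to step $n+1$. The triangle inequality in $\R^J$ gives
\[
\Big(\sum_iY_{n+1}(\sigma_i)\Big)^{1/2}\le\Big(\sum_iY_n(\sigma_i)\Big)^{1/2}+O\big(\sqrt{Jn\phi_n}\big).
\]
Together with \eqref{eq:fewsegments} and \eqref{eq:approx}, this yields $Y_{n+1}(\gamma)\le(1+O(n^{-2}))M_n$, and \eqref{eq:recursion} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The second part follows from Proposition \ref{prop:curves} and Lemmas \ref{lem:count} and \ref{lem:measure}. For the first part, apply it to the admissible gauge given by
\[
h(2^{-u})=2^{-(d-1)u-u^{2/3}}\quad(u\ge0),\qquad h(t)=1\quad(t\ge1).
\]
By (A1) and (A2), the Hausdorff and box dimensions of $A$ equal $d-1$.

It remains to prove pure unrectifiability. Since $2^{-dn}P_n\to0$, there are infinitely many $n$ with $a_{n+1}=\dots=a_{n+k_0}=1$. Let $\gamma$ be a $C^1$ curve and $t_0$ an interior parameter. For large such $n$, inequality \eqref{eq:bilip} holds on $I=[t_0-2^{-n},t_0+2^{-n}]$. The arc $\gamma(I)$ meets a bounded number of cubes of $\cS_n$, and each contains only one cube of $\cS_{n+k_0}$. Hence
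\[
|I\cap\gamma^{-1}(A)|\le C_d2^{-k_0}|I|,
\]
where $C_d$ depends only on $d$. Choose $k_0$ with $C_d2^{-k_0}<1$. Then $\gamma^{-1}(A)$ has no density points, so $A$ meets every $C^1$ curve in zero length. By Fubini's theorem, it also meets every $C^1$ hypersurface in zero $\HH^{d-1}$-measure.
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}

Throughout this section $d=2$ and $n$ is a large integer.

\subsection{A graph with drifting slope}

Define the $1$-periodic function
\[
f(x)=\sum_{i=0}^{n-1}2^{-i}\{2^ix\},\qquad0\le f\le2.
\]
Given $x<x'$, let $j$ be the number of $i\in\{0,\dots,n-1\}$ for which $(x,x']$ misses $2^{-i}\Z$. These are exactly the indices $i<j$, and each contributes $x'-x$ to $f(x')-f(x)$. Hence
\begin{equation}\label{eq:slope}
|f(x')-f(x)-j(x'-x)|\le2^{1-j},
\end{equation}
and the left-hand side vanishes if $j=n$. Roughly speaking, $f$ has slope $j$ at scale $2^{-j}$. We show that, after a small set is removed, no curve of almost constant slope can follow the graph through many scales.

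\begin{lemma}\label{lem:graph}
There is a $1$-periodic Borel set $E\subset\R$ with $|E\cap[0,1)|\ge1-5/n$ and the following properties.
\begin{enumerate}[\rm(i)]
\item $f|_E$ is $2n^2$-Lipschitz.
\item Let $I\subset[0,1)$ be an interval and $k$ an integer with $|k|\le n^4$. If $g:I\to\R$ is Lipschitz and $|g'-k|\le1$ almost everywhere, then
\[
\big|\{x\in E\cap I:0\le g(x)-f(x)<2^{-n}\}\big|\le n^{30}2^{-n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $k$ and $1\le j\le n$, put
\[
V_{j,k}=\big\{x:|j-k|\cdot\big|\{2^{j-1}x\}-\tfrac12\big|\le3\big\},\qquad D_k(x)=\#\{j:x\in V_{j,k}\}.
\]
We first show that
\begin{equation}\label{eq:moment}
\int_0^12^{D_k(x)}\,dx\le n^{25}.
\end{equation}
Let $x_1,x_2,\dots$ be the binary digits of a uniform random $x\in[0,1)$. The bits $y_i=x_i+x_{i+1}\bmod2$ are independent and unbiased. If $|j-k|>12$, let $r_j\ge1$ be the largest integer with $2^{-r_j-1}>3/|j-k|$. On $V_{j,k}$ we have $x_j\ne x_{j+1}=\dots=x_{j+r_j}$. That is, $V_{j,k}$ is contained in the event
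\[
W_j=\{y_j=1,\ y_i=0\text{ for }j<i<j+r_j\},
\]
whose probability is $2^{-r_j}\le12/|j-k|$. Consider any collection of these events. If two of the windows $[j,j+r_j)$ overlap, the corresponding events are disjoint. If no two overlap, the events are independent. In both cases $\PP(\bigcap W_j)\le\prod\PP(W_j)$. At most $25$ indices satisfy $|j-k|\le12$, so expanding the product gives
\[
\EE\,2^{D_k}\le2^{25}\,\EE\prod_{|j-k|>12}(1+\mathbf 1_{W_j})\le2^{25}\prod_{|j-k|>12}\Big(1+\frac{12}{|j-k|}\Big)\le2^{25}(en)^{24}.
\]
This proves \eqref{eq:moment} for large $n$.

Let $E$ be the set of $x$ such that
\[
\dist(2^ix,\Z)\ge n^{-2}\quad(0\le i<n),\qquad2^{D_k(x)}\le n^{30}\quad(|k|\le n^4).
\]
The first condition excludes measure at most $2/n$ from $[0,1)$. By \eqref{eq:moment} and Markov's inequality, the second excludes at most $(2n^4+1)n^{-5}\le3/n$.

To prove (i), let $x<x'$ be in $E$, and let $j$ be as in \eqref{eq:slope}. If $j=n$, then $f(x')-f(x)=n(x'-x)$. If $j<n$, then $(x,x']$ meets $2^{-j}\Z$, so $x'-x\ge2^{1-j}n^{-2}$. Now \eqref{eq:slope} gives $|f(x')-f(x)|\le(n+n^2)(x'-x)$.

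For (ii), form a set $S$ by taking one point of the set in question from each dyadic interval of length $2^{-n}$ that it meets. It suffices to show that $\#S\le n^{30}$. Suppose that $x<x'$ in $S$ lie in different halves of a dyadic interval of length $2^{1-j}$, where $1\le j\le n$. Then \eqref{eq:slope} holds with this $j$. The assumption on $g$ gives
\[
|f(x')-f(x)-k(x'-x)|\le(x'-x)+2^{-n}\le3\cdot2^{-j}.
\]
Hence $|j-k|(x'-x)\le5\cdot2^{-j}$. The midpoint of the dyadic interval lies between $x$ and $x'$, so both points belong to $V_{j,k}$.

Consider the binary tree of dyadic intervals of length at least $2^{-n}$ which meet $S$. We have shown that the path from the root to the leaf containing $x\in S$ has at most $D_k(x)$ vertices with two children. Therefore $\#S\le\max_{x\in S}2^{D_k(x)}\le n^{30}$.
\end{proof}

\subsection{A density which curves see as almost uniform}

We flatten the graph, repeat it periodically, and average over many directions. An almost straight arc is then transversal to all but at most one of the copies.

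\begin{prop}\label{prop:density}
Fix $p,L\ge1$. For all large $n$ there are continuous functions $G_n:\R^2\to[0,\infty)$ and radii $\rho_n\le2^{-n}$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $[0,1]^2\cap\supp G_n$ is covered by $O(n^{77+41p}/\rho_n)$ balls of radius $3\rho_n$.
\item For every continuous $F\ge0$ supported in $[0,1]^2$, we have $\int FG_n\to\int F$ and
\[
\limsup_{n\to\infty}\ \sup_{\gamma\in\Gamma^*}\Big(\int(FG_n)(\gamma(t))\,dt-\int F(\gamma(t))\,dt\Big)\le0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $B(X,Y)=2^n$ if $X\in E$ and $\{Y-f(X)\}<2^{-n}$, and let $B(X,Y)=0$ otherwise. This function is $\Z^2$-periodic, with mean in $[1-5/n,1]$. Put
\[
N=n^{36},\qquad\eta=n^{-40},\qquad s=n^{-41p},\qquad\rho_n=s2^{-n}.
\]
For $0\le i<N$, let $e_i$ be the unit vector with angle $\pi i/N$, and define
\[
B_i(z)=B\Big(\frac{\langle z,e_i\rangle}{s},\frac{\langle z,e_i^\perp\rangle}{s\eta}\Big),\qquad G=\frac1N\sum_iB_i.
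\]
Let $G_n$ be the convolution of $G$ with a continuous probability density supported in the ball of radius $\rho_n$ about the origin.

On each dyadic interval of length $2^{-n}$, $f$ is affine with slope $n$. So in one period cell the set $\{B>0\}$ is covered by $O(n2^n)$ squares of side $2^{-n}$. For each $i$, $O(s^{-2}\eta^{-1})$ period cells of $B_i$ meet $[-1,2]^2$. The number of balls needed in (i) is thus
\[
O(Nn2^ns^{-2}\eta^{-1})=O(n^{77+41p}/\rho_n).
\]
The period cells have diameter at most $2s$, which gives $\int FG_n\to\int F$.

The main step is the following claim: if a curve $\gamma$ has turning at most $\eta/4$ on a bounded interval $I$, then
\begin{equation}\label{eq:arc}
\int_IG(\gamma(t))\,dt\le(1+11/n)|I|+2s.
\end{equation}
Choose a unit vector $v$ with $|\gamma'-v|\le\eta/4$ almost everywhere on $I$, and put $\tau_i=|\langle v,e_i^\perp\rangle|$. Since $n^3\eta=1/(nN)$, at most one index satisfies $\tau_i<n^3\eta$. For a given $i$, write $X(t)=\langle\gamma(t),e_i\rangle/s$ and $Y(t)=\langle\gamma(t),e_i^\perp\rangle/(s\eta)$.

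Suppose first that $\tau_i\ge n^3\eta$. Extend $f|_E$ to a $2n^2$-Lipschitz function $\widetilde f$ on $\R$, and let $u=Y-\widetilde f\circ X$. Almost everywhere,
\[
|s\eta u'-\langle v,e_i^\perp\rangle|\le\eta/4+2n^2\eta\le3\tau_i/n.
\]
So $u$ is monotone, and its range meets at most $(1+3/n)\tau_i|I|/(s\eta)+2$ of the intervals $[l,l+2^{-n})$, $l\in\Z$. It stays in each of them for a time at most $2^{-n}s\eta/((1-3/n)\tau_i)$. As $B_i(\gamma(t))$ vanishes unless $\{u(t)\}<2^{-n}$, we get
\begin{equation}\label{eq:transversal}
\int_IB_i(\gamma(t))\,dt\le(1+7/n)|I|+s.
\end{equation}

Suppose now that $\tau_i<n^3\eta$. Then $X$ is monotone, with $1/(2s)\le|X'|\le1/s$. The arc is a graph $Y=g(X)$, and
\[
g'=\frac{\langle\gamma',e_i^\perp\rangle}{\eta\langle\gamma',e_i\rangle},\qquad\Big|g'-\frac{\langle v,e_i^\perp\rangle}{\eta\langle v,e_i\rangle}\Big|\le\frac{2|\gamma'-v|}{\eta}\le\frac12.
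\]
Hence $|g'-k|\le1$ for a fixed integer $k$ with $|k|\le n^4$. Cut the domain of $g$ at the integers, into at most $|I|/s+2$ intervals. On each of them, the range of $g-f$ meets at most $n^4+5$ of the intervals $[l,l+2^{-n})$. By periodicity and Lemma \ref{lem:graph}(ii) applied to $g-l$, each contributes at most $(n^4+5)n^{30}\le n^{35}$ to $\int B(X,g(X))\,dX$. Therefore
\begin{equation}\label{eq:tangent}
\int_IB_i(\gamma(t))\,dt\le2s\,n^{35}(|I|/s+2)\le\frac{4N}{n}(|I|+s).
\end{equation}
Averaging \eqref{eq:transversal} and \eqref{eq:tangent} over $i$ proves \eqref{eq:arc}. Since \eqref{eq:arc} applies to all translates of $\gamma$, it also holds with $G_n$ in place of $G$.

Finally, let $\gamma\in\Gamma^*$. By \eqref{eq:bilip}, $F\circ\gamma$ vanishes outside an interval of length $3$. Cut this interval into $O(n^{40p})$ pieces, each of length at most $1/n$ and turning at most $\eta/4$. On each piece, bound $F\circ\gamma$ by its supremum and use \eqref{eq:arc}. If $\omega$ is the modulus of continuity of $F$, we obtain
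\[
\int(FG_n)(\gamma(t))\,dt\le\int F(\gamma(t))\,dt+3\omega(1/n)+O\big((n^{-1}+n^{40p}s)\sup F\big).
\]
The error does not depend on $\gamma$ and tends to zero.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(a)]
Take a continuous function $\Phi_0\ge0$, supported in $[0,1]^2$, with $\int\Phi_0=2$. By Proposition \ref{prop:density}(ii), we can choose $n_1<n_2<\cdots$ inductively so that the functions $\Phi_j=\Phi_{j-1}G_{n_j}$ satisfy
\[
\Big|\int\Phi_j-\int\Phi_{j-1}\Big|\le2^{-j},\qquad\int\Phi_j(\gamma(t))\,dt\le\int\Phi_{j-1}(\gamma(t))\,dt+2^{-j}
\]
for all $\gamma\in\Gamma^*$. The integrals of $\Phi_j$ along curves in $\Gamma^*$ are then uniformly bounded. By Lemma \ref{lem:fubini}, $\int_T\Phi_j=O(w(T))$ for all $j$ and all $\Gamma(p,L)$-tubes $T$.

Let $\nu$ be a weak limit of a subsequence of the measures $\Phi_j\,dx$. It has mass at least $1$ and is carried by the compact set $A=\bigcap_j\supp\Phi_j$. Tubes are open, so $\nu(T)=O(w(T))$. Hence $A$ is not $\Gamma(p,L)$-tube null.

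For each $n=n_j$, Proposition \ref{prop:density}(i) provides a cover of $A$ by sets of diameter $6\rho_n$. The corresponding sum for the gauge $h_{120p}$ is $O(n^{77+41p}n^{-120p})=O(n^{-2})$. Thus $\HH^{h_{120p}}(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}(b)]
We use the theorem of Erd\H os and Szekeres \cite{ES}: any $4^k$ points in the plane, no three collinear, contain $k$ points in convex position.

Let $\HH^{h_1}(A)=0$, $\varepsilon>0$ and $n_0\ge4$. We can cover $A$ by a family consisting of $N_n$ open balls of radius $2^{-n}$ for each $n\ge n_0$, where
\[
\sum_{n\ge n_0}N_n2^{-n}/n\le\varepsilon.
\]
By enlarging the balls and moving them slightly, we may assume that no three centres of balls of the same radius are collinear.

Fix $n$. As long as at least $2^{n/2}$ balls of radius $2^{-n}$ remain, $\lfloor n/4\rfloor$ of their centres lie on the boundary of a convex polygon. Cover these balls by one $\mathcal K$-tube of width $2^{-n}$ and discard them. When fewer than $2^{n/2}$ balls remain, use one tube for each. Summing over $n$, the total width is at most
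\[
\sum_{n\ge n_0}2^{-n}\Big(\frac{N_n}{\lfloor n/4\rfloor}+2^{n/2}\Big)=O(\varepsilon+2^{-n_0/2}),
\]
which can be made arbitrarily small.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Lemma \ref{lem:count} also controls fibres. If $A$ is the set of Theorem \ref{thm:curves}, then for every $\gamma\in\Gamma(p,L)$ and $0<r\le1$, the intersection of $A$ with $\gamma$ can be covered by $O(r^{d-1}/h(r))$ balls of radius $r$. The same holds for lines and the set of Theorem \ref{thm:covering}(a).

We close with what remains open, in terms of the gauges $h_q$.
\begin{enumerate}[(1)]
\item Sets of finite $\HH^{h_q}$-measure which are not tube null exist for $q>1$, and do not exist for $q\le0$. The range $0<q\le1$ is open.
\item Sets satisfying (A1)--(A3) exist for $q>2$, and do not exist for $q\le1$. The range $1<q\le2$ is open.
\item In the plane, the infimum of those $q$ for which some set of finite $\HH^{h_q}$-measure is not $\mathcal K$-tube null lies in $[1,120]$. We do not know its value.
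\end{enumerate}
The logarithm in \eqref{eq:liminf} comes from a union bound over all tubes of one width. The same union bound governs a discrete problem studied by Carbery \cite{Carbery}: select $N$ squares of an $N\times N$ grid so that every line meets as few of them as possible. Random selection achieves $O(\log N/\log\log N)$, and it is not known whether $O(1)$ is possible; see \cite{DZ} and, for recent progress on a related question, \cite{BG}. We expect that settling (1) will require progress on that problem.

\end{document}
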